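\documentclass[reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,hyperref}

\renewcommand{\theequation}{$\sharp$\arabic{equation}}
\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{stp}[thm]{Setup}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ipg}[thm]{}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Cok}{Cok}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\id}{id}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\lMod}[1]{{}_{#1}\mathrm{Mod}}
\newcommand{\rMod}[1]{\mathrm{Mod}_{#1}}
\newcommand{\E}{\mathscr{E}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\W}{\mathcal{W}}
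\newcommand{\Serre}{\mathbb{S}}
\newcommand{\cH}[1]{\mathbb{H}^{#1}_{[q]}}
\newcommand{\hH}[1]{\mathbb{H}_{#1}^{[q]}}

\begin{document}

\title[A self-dual construction of the $Q$-shaped derived category]{A self-dual construction of the\\ $Q$-shaped derived category}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Holm and J{\o}rgensen proved that the diagrams of modules over a ring, indexed by a Hom-finite and locally bounded category $Q$ with a Serre functor, carry a projective and an injective model structure with common weak equivalences. We give an elementary proof of this theorem in its full generality. The exact diagrams are identified as those that take certain complexes of matrices over $Q$ to exact complexes. One countable telescope, formed in the category of diagrams or in its opposite, then produces either model structure. The proof needs no Gorenstein approximations, purity, or transfinite induction, and it does not rely on Hovey's correspondence. We also deduce the (co)homological description of the weak equivalences.
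\end{abstract}

\maketitle

\section{Introduction}

The derived category of a ring $A$ is the homotopy category of two model structures on the category of chain complexes, a projective one and an injective one. A chain complex is a diagram of modules of one particular shape, and Holm and J{\o}rgensen \cite{HJ} discovered that many other shapes $Q$ work equally well. They equip the category $\lMod{Q,A}$ of additive functors $Q \to \lMod{A}$ with two model structures, whose common homotopy category $\mathcal{D}_Q(A)$ is the \emph{$Q$-shaped derived category} of $A$. The purpose of this paper is to give a simpler proof of their theorem. Here is the statement over the base ring $\Bbbk=\mathbb{Z}$. Theorem~\ref{thm:main} treats any Gorenstein base ring, and it contains \cite[Thm.~6.1 and Prop.~6.3]{HJ}.

\begin{thmA}
Suppose that the small preadditive category $Q$ is Hom-finite and locally bounded and admits a Serre functor (Setup~\ref{stp:Q}). Given a ring $A$, let $\E$ consist of the objects of $\lMod{Q,A}$ that have finite projective dimension once the action of $A$ is forgotten. Then $\lMod{Q,A}$ carries two abelian model structures with $\E$ as class of trivial objects:
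\begin{itemize}
\item a projective one, with cofibrant objects ${}^\perp\E$ and all objects fibrant;
\item an injective one, with fibrant objects $\E^\perp$ and all objects cofibrant.
\end{itemize}
Their weak equivalences coincide.
\end{thmA}

The proof has two steps. Call a complex $T$ of matrices over $Q$ a \emph{test complex} if $Q(q,T)$ is exact for all $q \in Q$. By splicing two resolutions we show in Section~\ref{sec:test} that
\begin{equation*}
  X \in \E \quad\iff\quad \text{$X(T)$ is exact for every test complex $T$.}
\end{equation*}
For the shape that gives chain complexes, the objects and arrows of $Q$ themselves form a test complex, and $X(T)$ is then just $X$.

The second step is to embed any $X$ in an object of $\E$ with cokernel in ${}^\perp\E$. Call a morphism a \emph{ghost} if all the functors $X \mapsto \HH^i(X(T))$ annihilate it. Repeatedly killing all cocycles gives a sequence of monic ghosts $X=X_0 \to X_1 \to \cdots$. Its colimit is the cokernel of $1-g$, where $g$ is the shift on $\bigoplus_j X_j$. As $g$ is again a ghost, $1-g$ induces the identity in cohomology, and this forces the colimit into $\E$. The argument uses no smallness of any object, only that ghosts are closed under coproducts. They are closed under products too, so it applies word for word in the opposite category. This is done in Section~\ref{sec:ghosts}, and the model axioms are checked directly in Section~\ref{sec:model}.

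Test complexes also give quick access to the (co)homology functors $\cH{i}$ and $\hH{i}$ of \cite{HJ}. The next result is part of Theorem~\ref{thm:cohomology}, which recovers \cite[Thms.~7.1 and 7.2]{HJ}.

\begin{thmB}
Suppose in addition that $Q$ has the Strong Retraction Property with a nilpotent pseudo-radical (Setup~\ref{stp:r}). Then $\E$ consists of the objects annihilated by all $\cH{i}$ with $q \in Q$ and $i>0$, and the weak equivalences are the morphisms inverted by these functors. The same is true of the functors $\hH{i}$.
\end{thmB}

We close by comparing with earlier work. The proof in \cite{HJ} starts from the results of Dell'Ambrogio, Stevenson, and \v{S}\v{t}ov\'{\i}\v{c}ek \cite{DSS} on the Gorenstein property of $Q$, and from the Gorenstein cotorsion pairs of Enochs, Estrada, and Garc\'{\i}a-Rozas \cite{EEG}. These pairs are lifted to $\lMod{Q,A}$. One lifted pair is complete by the small object argument \cite{ET,SS}. The other requires a separate proof through purity, Kaplansky classes, and deconstructibility \cite{Sto}. Hovey's correspondence \cite{Hov02} finishes the proof. We use none of these results. Beyond basic homological algebra, we quote only Baer's criterion and one classical fact about the base ring, which is trivial for $\mathbb{Z}$; see \ref{facts}. The Retraction Property, assumed in \cite[Thm.~6.1]{HJ}, is not needed.

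Slaftsos and Vit\'oria \cite[Thm.~A]{SV} associate a model structure to a class of totally acyclic complexes of projectives, describe its weak equivalences cohomologically, and recover $\mathcal{D}_Q(A)$ from stalk objects. Our Theorem~\ref{thm:abstract} is close to their result. There, completeness of the cotorsion pair is a hypothesis, which the small object argument supplies in efficient exact categories. That argument is unavailable in the opposite of a module category, whereas Proposition~\ref{prp:telescope} covers both sides. The closest precedent for this proposition among cotorsion pairs is due to Positselski \cite{Pos}, who lifts complete cotorsion pairs along ring homomorphisms by self-dual countable towers. His method takes a complete cotorsion pair over the source ring as input, which in the present situation would mean the Gorenstein pairs above.

Several of our tools are borrowed. The condition on coproducts of ghosts, and its use on both sides, adapt Krause's perfect and symmetric generators of triangulated categories \cite{Kra}; for ghosts see Christensen \cite{Chr}. The splicing in Lemma~\ref{lem:splice} is the usual way to build complete resolutions, as in Buchweitz \cite{Buc}. For complete resolutions of stalk functors, the functors $X \mapsto X(T)$ were introduced by Jasso \cite{Jas} and studied by Holm and J{\o}rgensen \cite{HJ3}. Those papers apply them to the already constructed category $\mathcal{D}_Q(A)$. Our contribution is to observe that such functors, together with the telescope, suffice to construct it.

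\section{Preliminaries and Notation}

For a class $\mathcal{C}$ in an abelian category, ${}^\perp\mathcal{C}$ and $\mathcal{C}^\perp$ denote its left and right orthogonal classes with respect to $\Ext^1$. A \emph{model structure} is subject to the two-out-of-three, retract, lifting, and functorial factorization axioms of \cite[Dfn.~1.1.3]{Hov99}. It is \emph{abelian} if the cofibrations are the monomorphisms with cofibrant cokernel and the fibrations are the epimorphisms with fibrant kernel. Such a structure is thus determined by its cofibrant and fibrant objects. An object $X$ is \emph{trivial} if $0 \to X$ is a weak equivalence.

\begin{stp}
\label{stp:Q}
We fix a commutative noetherian ring $\Bbbk$ with $n=\id_\Bbbk \Bbbk<\infty$, a $\Bbbk$-algebra $A$ with $\pd_\Bbbk A<\infty$, and a small $\Bbbk$-linear category $Q$ with the following properties.
\begin{enumerate}
\item \emph{Hom-finiteness}: The $\Bbbk$-modules $Q(p,q)$ are finitely generated projective.
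\item \emph{Local boundedness}: For fixed $q$, both $Q(p,q)$ and $Q(q,p)$ vanish for all but finitely many $p$.
\item \emph{Serre functor}: For some $\Bbbk$-linear autoequivalence $\Serre$ of $Q$ one has $Q(p,q) \cong \Hom_\Bbbk(Q(q,\Serre p),\Bbbk)$, naturally in $p$ and $q$.
\end{enumerate}
\end{stp}

The $\Bbbk$-linear functors $Q \to \lMod{A}$ form a bicomplete abelian category $\lMod{Q,A}$, in which limits and colimits are computed objectwise. For $A=\Bbbk$ it is written $\lMod{Q}$, and $\rMod{Q}=\lMod{Q^{\mathrm{op}}}$. We write $X^\natural \in \lMod{Q}$ for the object underlying $X \in \lMod{Q,A}$. Note that everything proved for $A$ applies in particular to $A=\Bbbk$.

\begin{ipg}
\label{facts}
These are the two results that we quote.
\begin{enumerate}
\item[(a)] (Iwanaga; see \cite[Thm.~9.1.10]{EJ}.) A $\Bbbk$-module of finite projective or finite injective dimension has projective dimension at most $n$.
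\item[(b)] (Baer's criterion; see \cite[Chap.~V, Prop.~2.9]{Ste}.) An object $X \in \lMod{Q}$ is injective if $\Ext^1_Q(M,X)=0$ for all quotients $M$ of the functors $Q(q,-)$. By dimension shifting, $\id_Q X \leqslant m$ if $\Ext^{m+1}_Q(M,X)=0$ for all such $M$.
\end{enumerate}
\end{ipg}

\begin{ipg}
\label{FG}
For $q \in Q$ and $M \in \lMod{A}$ set $F_q(M)=Q(q,-)\otimes_\Bbbk M$ and $G_q(M)=\Hom_\Bbbk(Q(-,q),M)$. Yoneda's lemma gives isomorphisms, natural in all variables,
\begin{equation}
\label{eq:adj}
\begin{aligned}
  \Hom_{Q,A}(F_q(M),X) &\cong \Hom_A(M,X(q))\,, \\
  \Hom_{Q,A}(X,G_q(M)) &\cong \Hom_A(X(q),M)\,.
\end{aligned}
\end{equation}
So $F_q$ preserves projectives and coproducts, and $G_q$ preserves injectives and products. Both are exact by Hom-finiteness. Let $J$ be the injective cogenerator $\Hom_{\mathbb{Z}}(A,\mathbb{Q}/\mathbb{Z})$ of $\lMod{A}$. By \eqref{eq:adj}, the category $\lMod{Q,A}$ has the projective generator $\bigoplus_q F_q(A)$ and the injective cogenerator $\prod_q G_q(J)$. Finally, conditions (1) and (3) yield
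\begin{equation}
\label{eq:serre}
  F_q(M) \cong \Hom_\Bbbk(Q(-,\Serre q),\Bbbk)\otimes_\Bbbk M \cong G_{\Serre q}(M)\,,
\end{equation}
as also noted in \cite{HJ2}. Since $\Serre$ is an equivalence, each $G_q$ is isomorphic to some $F_p$.
\end{ipg}

\begin{ipg}
\label{finite}
Call an object $M$ of $\lMod{Q}$ or $\rMod{Q}$ \emph{finite} if the $\Bbbk$-module $\bigoplus_q M(q)$ is finitely generated. Representable functors are finite by (1) and (2), and every finite object is a quotient of a finite sum of them. As $\Bbbk$ is noetherian, subobjects and quotients of finite objects are finite. Hence every finite object has a projective resolution by finite sums of representable functors.
\end{ipg}

\section{The Class $\E$ and Test Complexes}
\label{sec:test}

Our first goal is to describe the exact objects of \cite[Dfn.~4.1]{HJ} by functors that preserve both products and coproducts.

\begin{dfn}
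The class of \emph{exact} objects is $\E=\{X \in \lMod{Q,A} \mid \pd_Q X^\natural<\infty\}$.
\end{dfn}

\begin{lem}
\label{lem:prj-inj}
All projective and all injective objects of $\lMod{Q,A}$ belong to $\E$.
\end{lem}

\begin{proof}
By \ref{FG}, such an object is a direct summand of $\bigoplus_q F_q(A^{(\Lambda)})$ or of $\prod_q G_q(J^\Lambda)$ for some set $\Lambda$. The $\Bbbk$-module $A^{(\Lambda)}$ has finite projective dimension, so its character module $J^\Lambda$ has finite injective dimension. By \ref{facts}(a), both have projective dimension at most $n$ over $\Bbbk$.

By local boundedness, only finitely many factors of $\prod_q G_q(J^\Lambda)$ are non-zero at any given object, so this product is a coproduct. By \eqref{eq:serre}, we are thus in either case dealing with a summand of a coproduct of objects $F_p(M)$ with $\pd_\Bbbk M \leqslant n$. Each of these has $\pd_Q F_p(M)^\natural \leqslant n$, because $F_p \colon \lMod{\Bbbk} \to \lMod{Q}$ is exact and preserves projectives.
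\end{proof}

Let $Q^\oplus$ be the category whose objects are finite formal sums of objects of $Q$ and whose morphisms are matrices. Linear functors on $Q$ extend additively to $Q^\oplus$. A complex $T=(\cdots \to T^i \to T^{i+1} \to \cdots)$ in $Q^\oplus$ therefore gives a complex $X(T)$ of $A$-modules for each $X \in \lMod{Q,A}$. The functor $X \mapsto X(T)$ is exact, and it preserves products and coproducts. By Yoneda's lemma, any complex of finite sums of representable functors has the form $Q(T,-)$ in $\lMod{Q}$, or $Q(-,T)$ in $\rMod{Q}$.

\begin{dfn}
A complex $T$ in $Q^\oplus$ is a \emph{test complex} if $Q(-,T)$ is exact. As $Q$ is small, the test complexes form a set.
\end{dfn}

\begin{lem}
\label{lem:splice}
Let $M \in \lMod{Q}$ be finite and let $m \geqslant 0$. If $\Ext^i_Q(M,Q(q,-))=0$ for all $q \in Q$ and $i>m$, then there is a test complex $T$ such that
\begin{equation*}
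  \Ext^i_Q(M,X) \cong \HH^i(X(T)) \quad\text{for all } i>m\,,
\end{equation*}
naturally in $X \in \lMod{Q}$.
\end{lem}

\begin{proof}
By \ref{finite} there is a resolution $\cdots \to Q(T^1,-) \to Q(T^0,-) \to M \to 0$. The complex $T^0 \to T^1 \to \cdots$ satisfies the displayed formula by Yoneda's lemma. Taking $X=Q(q,-)$ shows that $Q(-,T)$ is exact in degrees $>m$. The kernel of $Q(-,T^m) \to Q(-,T^{m+1})$ is a finite object of $\rMod{Q}$. Resolve it as in \ref{finite}, and use this resolution to replace the terms $T^i$ with $i<m$. Now $T$ is a test complex, and $\HH^i(X(T))$ is unchanged for $i>m$.
\end{proof}

\begin{thm}
\label{thm:test}
For $X \in \lMod{Q,A}$ the following are equivalent:
\begin{enumerate}
\item[(i)] $X \in \E$.
\item[(ii)] $X(T)$ is exact for every test complex $T$.
\item[(iii)] $\id_Q X^\natural<\infty$.
\end{enumerate}
\end{thm}

\begin{proof}
The conditions depend only on $X^\natural$, so we may assume that $A=\Bbbk$.

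(i)$\Rightarrow$(ii): Condition (ii) holds for representable functors by definition. It passes to coproducts, to direct summands, and to cokernels of monomorphisms, and hence to all objects of finite projective dimension.

(ii)$\Rightarrow$(iii): By \eqref{eq:serre} one has $Q(q,-) \cong G_{\Serre q}(\Bbbk)$. This object has injective dimension at most $n$, as $G_{\Serre q}$ is exact and preserves injectives. So Lemma~\ref{lem:splice} applies with $m=n$ to every finite $M$, and it gives $\Ext_Q^{n+1}(M,X)=0$. Now use \ref{facts}(b).

(iii)$\Rightarrow$(i): The terms of a finite injective resolution of $X$ have finite projective dimension by Lemma~\ref{lem:prj-inj}, and hence so does $X$.
\end{proof}

\section{Ghosts and the Telescope}
\label{sec:ghosts}

We now work in an abstract category, which will later be both $\lMod{Q,A}$ and its opposite.

\begin{stp}
\label{stp:M}
Let $\M$ be a bicomplete abelian category with a projective generator and enough injectives, and let $P$ be a chain complex of projective objects in $\M$. Write $\HH_P(X)$ for the graded cohomology group of $\Hom(P,X)$, and set $\W=\{X \in \M \mid \HH_P(X)=0\}$. A morphism $\varphi$ is a \emph{$P$-equivalence} if $\HH_P(\varphi)$ is bijective, and a \emph{ghost} if $\HH_P(\varphi)=0$. We assume:
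\begin{enumerate}
\item[(P1)] All projective and all injective objects belong to $\W$.
\item[(P2)] A countable coproduct of ghosts is a ghost.
\end{enumerate}
\end{stp}

\begin{ipg}
\label{les}
The functor $\HH_P$ takes short exact sequences to long exact sequences. Hence a monomorphism is a $P$-equivalence if and only if its cokernel is in $\W$, and likewise for an epimorphism and its kernel. Also, if $\W$ contains two terms of a short exact sequence, then it contains all three.

As $\M$ has enough injectives, $\Ext^i(-,W)$ takes coproducts to products for all $W \in \M$. For the same reason, $\varphi$ is monic if and only if $\Hom(\varphi,W)$ is surjective for all injective $W$. In particular, coproducts in $\M$ are exact.
\end{ipg}

\begin{lem}
\label{lem:ghost}
For $X \in \M$ there is a functorial monic ghost $X \to X'$ with cokernel in ${}^\perp\W$.
\end{lem}

\begin{proof}
The complex $P$ is exact, since $\Hom(P,W)$ is exact for every injective $W$. So with $C_i=\Cok(P_{i+1} \to P_i)$ there are exact sequences $0 \to C_i \to P_{i-1} \to C_{i-1} \to 0$. The $i$-cocycles in $\Hom(P,X)$ are the morphisms $z \colon C_i \to X$, and the coboundaries are those that extend to $P_{i-1}$. Thus $\HH^i_P \cong \Ext^1(C_{i-1},-)$, and each $C_i$ is in ${}^\perp\W$. Let $X'$ be the pushout of
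\begin{equation*}
  \textstyle X \longleftarrow \bigoplus_{(i,z)} C_i \longrightarrow \bigoplus_{(i,z)} P_{i-1}\,,
\end{equation*}
where the coproducts run over all $i \in \mathbb{Z}$ and all $z \colon C_i \to X$. Then $X \to X'$ is monic with cokernel $\bigoplus_{(i,z)} C_{i-1} \in {}^\perp\W$, and it takes every cocycle to a coboundary. A morphism $\varphi \colon X \to Y$ acts on the construction by $(i,z) \mapsto (i,\varphi z)$.
\end{proof}

The next result is the heart of the proof. Its Ext computation is the countable case of Eklof's lemma \cite[Lem.~1]{ET}.

\begin{prp}
\label{prp:telescope}
For $X \in \M$ there is a functorial exact sequence $0 \to X \to E \to C \to 0$ with $E \in \W$ and $C \in {}^\perp\W$.
\end{prp}

\begin{proof}
Starting from $X_0=X$, iterate Lemma~\ref{lem:ghost} to get monic ghosts $g_j \colon X_j \to X_{j+1}$ with cokernels in ${}^\perp\W$. They induce an endomorphism $g$ of $Y=\bigoplus_{j \geqslant 0} X_j$, which is a ghost by (P2). Let $\varepsilon \colon X_0 \to Y$ be the inclusion, and set
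\begin{equation*}
  \theta=(\varepsilon,\,1-g) \colon X \oplus Y \longrightarrow Y\,, \qquad E=\Cok(1-g)\,, \qquad C=\Cok\theta\,.
\end{equation*}
Let $W \in \W$. On $\Ext^i(Y,W)=\prod_j \Ext^i(X_j,W)$, the map $\Ext^i(\theta,W)$ is
\begin{equation*}
  (e_0,e_1,e_2,\ldots) \longmapsto (e_0,\ e_0-g_0^*e_1,\ e_1-g_1^*e_2,\ \ldots)\,.
\end{equation*}
As $\Ext^1(\Cok g_j,W)=0$, each $g_j^*$ is surjective for $i=0$ and injective for $i=1$. Solving for $e_0,e_1,\ldots$ in turn, we see that $\Hom(\theta,W)$ is surjective and $\Ext^1(\theta,W)$ is injective.

Letting $W$ run through the injective objects shows that $\theta$ is monic. This gives the exact sequence $0 \to X \to E \to C \to 0$. For general $W \in \W$, the long exact Ext sequence of $\theta$ now gives $\Ext^1(C,W)=0$. Finally, $1-g$ is monic and $\HH_P(1-g)$ is the identity, so $E \in \W$ by \ref{les}.
\end{proof}

\section{The Two Model Structures}
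\label{sec:model}

Our weak equivalences are the morphisms inverted by a functor, so the model axioms are quickly verified by hand. The arguments for lifting and factorization are the standard ones of Hovey \cite{Hov02} and Salce \cite{Sal}.

\begin{thm}
\label{thm:abstract}
In Setup~\ref{stp:M}, there is a model structure on $\M$ whose weak equivalences are the $P$-equivalences, whose fibrations are the epimorphisms, and whose cofibrations are the monomorphisms with cokernel in ${}^\perp\W$. It is abelian, and $\W$ is its class of trivial objects.
\end{thm}

\begin{proof}
The two-out-of-three and retract axioms are immediate, as is the last assertion. By \ref{les}, the trivial fibrations are the epimorphisms with kernel in $\W$, and the trivial cofibrations are the monomorphisms with cokernel in ${}^\perp\W \cap \W$. This intersection is the class of projective objects. Indeed, it contains them by (P1), and if $C \in {}^\perp\W \cap \W$, then an epimorphism from a projective object onto $C$ has its kernel in $\W$ and therefore splits.

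\emph{Lifting.} Let $\iota \colon U \to V$ be a cofibration and $\pi \colon X \to Y$ a fibration, one of them trivial, and let $\pi\alpha=\beta\iota$ be a commutative square. By the above, $\Ext^1(\Cok\iota,\Ker\pi)=0$. Embed $U$ in the pullback $Z=X \times_Y V$ by $(\alpha,\iota)$. The exact sequence
\begin{equation*}
  0 \longrightarrow \Ker\pi \longrightarrow Z/U \longrightarrow \Cok\iota \longrightarrow 0
\end{equation*}
splits, so $\Ker\pi \to Z$ has a retraction $\rho$ that vanishes on $U$. Then $\Ker\rho$ contains $U$ and projects isomorphically onto $V$, and $V \cong \Ker\rho \to X$ is a lift.

\emph{Factorization.} Given $\varphi \colon X \to Y$, let $L \to Y$ be the canonical epimorphism from $L=R^{(\Hom(R,Y))}$, where $R$ is a fixed projective generator. Then
\begin{equation}
\label{eq:fac}
  X \longrightarrow X \oplus L \longrightarrow Y
\end{equation}
factors $\varphi$ as a trivial cofibration followed by a fibration. Let $K$ be the kernel of the second map, and take $0 \to K \to E \to C \to 0$ from Proposition~\ref{prp:telescope}. The pushout $Z$ of $X \oplus L \leftarrow K \to E$ sits in exact sequences
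\begin{equation*}
  0 \to X \oplus L \to Z \to C \to 0 \qquad\text{and}\qquad 0 \to E \to Z \to Y \to 0\,.
\end{equation*}
By the first, $X \to Z$ is monic and its cokernel is an extension of $C$ by $L$, so it is a cofibration. By the second, $Z \to Y$ is a trivial fibration. Both factorizations are functorial.
\end{proof}

\begin{thm}
\label{thm:main}
In Setup~\ref{stp:Q}, the following hold for the category $\lMod{Q,A}$.
\begin{enumerate}
\item[(a)] It has an abelian model structure whose classes of cofibrant, trivial, and fibrant objects are ${}^\perp\E$, $\E$, and $\lMod{Q,A}$.
\item[(b)] It has an abelian model structure whose classes of cofibrant, trivial, and fibrant objects are $\lMod{Q,A}$, $\E$, and $\E^\perp$.
\item[(c)] In both structures, $\varphi$ is a weak equivalence if and only if $\varphi(T)$ is a quasi-isomorphism for every test complex $T$.
\item[(d)] The weak equivalences are also precisely the composites $\pi\iota$ with $\iota$ monic, $\pi$ epic, and $\Cok\iota,\Ker\pi \in \E$. One can choose $\Cok\iota$ projective or, alternatively, $\Ker\pi$ injective.
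\end{enumerate}
\end{thm}

\begin{proof}
With $T$ running through all test complexes, consider the complexes
\begin{equation*}
  \textstyle P=\bigoplus_T Q(T,-)\otimes_\Bbbk A \qquad\text{and}\qquad I=\prod_T \Hom_\Bbbk(Q(-,T),J)\,.
\end{equation*}
By \ref{FG}, they consist of projective and injective objects, respectively, and
\begin{equation*}
  \textstyle \Hom_{Q,A}(P,X) \cong \prod_T X(T) \qquad\text{and}\qquad \Hom_{Q,A}(X,I) \cong \prod_T \Hom_A(X(T),J)\,.
\end{equation*}
We claim that both $(\lMod{Q,A},P)$ and $((\lMod{Q,A})^{\mathrm{op}},I)$ satisfy Setup~\ref{stp:M}. The requirements on the categories hold by \ref{FG}. As $\Hom_A(-,J)$ is faithful and exact, the formulae above show that in both cases:
\begin{itemize}
\item $X \in \W$ means that every $X(T)$ is exact;
\item $\varphi$ is an equivalence when every $\varphi(T)$ is bijective in cohomology, and only then;
\item $\varphi$ is a ghost when every $\varphi(T)$ is zero in cohomology, and only then.
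\end{itemize}
So $\W=\E$ by Theorem~\ref{thm:test}, and (P1) is Lemma~\ref{lem:prj-inj}. The functors $X \mapsto \HH^i(X(T))$ preserve coproducts and products, which gives (P2) in both cases. Two applications of Theorem~\ref{thm:abstract} now prove (a), (b), and (c).

The composites in (d) are weak equivalences by \ref{les}. Conversely, if $\varphi$ is a weak equivalence, then so are both maps in \eqref{eq:fac}. This factorization and its dual have the required forms, again by \ref{les}.
\end{proof}

This completes the proof of Theorem~A.

\begin{rmk}
We have also shown that $({}^\perp\E,\E)$ and $(\E,\E^\perp)$ are complete hereditary cotorsion pairs. It suffices to check this for $({}^\perp\W,\W)$ in Setup~\ref{stp:M}. If $X \in ({}^\perp\W)^\perp$, then the sequence in Proposition~\ref{prp:telescope} splits, so $X \in \W$. That proposition and the factorization of $0 \to X$ give completeness, and heredity holds as $\W$ is closed under cosyzygies.

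Two further results, \cite[Thms.~5.9 and 6.5]{HJ}, now follow from the general theorems applied there; we claim no simplification of this last step. Namely, $\E$ is closed under direct limits by Theorem~\ref{thm:test}(ii), so $\E$-covers and $\E^\perp$-envelopes exist by \cite[Thm.~1.2]{ElB} and \cite[Thm.~2.9]{AEGO}. And by \cite[Prop.~4.2 and Thm.~4.3]{Gil}, the categories ${}^\perp\E$ and $\E^\perp$ are Frobenius, with stable categories equivalent to $\mathcal{D}_Q(A)$.
\end{rmk}

\section{(Co)homology of Stalks}

In this section, which is not needed for Theorem~A, we derive the (co)homological criteria of \cite{HJ}. We state the result first and prove it after two lemmas.

\begin{stp}
\label{stp:r}
In addition to Setup~\ref{stp:Q}, assume that $\Bbbk$ is hereditary, so that $A$ can be any $\Bbbk$-algebra. Assume also that $Q$ has an ideal $\mathfrak{r}$ with $\mathfrak{r}^N=0$ for some $N$, such that $\mathfrak{r}(p,q)=Q(p,q)$ for $p \neq q$ and each unit map $\Bbbk \to Q(q,q)/\mathfrak{r}(q,q)$ is bijective. This restates the Strong Retraction Property with a nilpotent pseudo-radical \cite[Dfn.~7.3]{HJ}. The \emph{stalks} are $S\langle q\rangle=Q(q,-)/\mathfrak{r}(q,-)$ and $S\{q\}=Q(-,q)/\mathfrak{r}(-,q)$, and one sets
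\begin{equation*}
  \cH{i}(X)=\Ext^i_Q(S\langle q\rangle,X^\natural) \qquad\text{and}\qquad \hH{i}(X)=\Tor_i^Q(S\{q\},X^\natural)\,.
\end{equation*}
Here Tor is derived from the tensor product over $Q$, for which $Q(-,q)\otimes_Q X \cong X(q)$.
\end{stp}

\begin{thm}
\label{thm:cohomology}
In Setup~\ref{stp:r}, let $X$ be an object and $\varphi$ a morphism in $\lMod{Q,A}$.
\begin{enumerate}
\item[(a)] If $X \in \E$, then $\cH{i}(X)=0$ for all $q$ and all $i>0$. Conversely, if $\cH{1}(X)=0$ for all $q$, then $X \in \E$.
\item[(b)] If $\varphi$ is a weak equivalence, then $\cH{i}(\varphi)$ is bijective for all $q$ and all $i>0$. Conversely, if $\cH{1}(\varphi)$ and $\cH{2}(\varphi)$ are bijective for all $q$, then $\varphi$ is a weak equivalence.
\end{enumerate}
Both parts remain true with $\hH{i}$ in place of $\cH{i}$.
\end{thm}

\begin{lem}
\label{lem:stalk}
For each $q \in Q$ there are test complexes $T$ and $T'$ with natural isomorphisms $\cH{i}(X) \cong \HH^i(X(T))$ and $\hH{i}(X) \cong \HH^{-i}(X(T'))$ for $i>0$.
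\end{lem}

\begin{proof}
Write $D=\Hom_\Bbbk(-,\Bbbk)$ and let $L \to S\langle q\rangle$ be a resolution as in \ref{finite}. At each object it is a projective resolution of $\Bbbk$ or $0$, so it stays exact under $D$. As $DS\langle q\rangle \cong S\{q\}$, we get an exact sequence
\begin{equation}
\label{eq:dual}
  0 \longrightarrow S\{q\} \longrightarrow DL_0 \longrightarrow DL_1 \longrightarrow \cdots.
\end{equation}
By \eqref{eq:adj} and \eqref{eq:serre} one has $\Hom_Q(L,Q(p,-)) \cong (DL)(\Serre p)$, which is exact in positive degrees. So Lemma~\ref{lem:splice} with $m=0$ provides $T$. Moreover, $DQ(p,-) \cong Q(-,\Serre p)$, so each $DL_i$ is a finite sum of representable functors. Splicing \eqref{eq:dual} with a resolution of $S\{q\}$ as in \ref{finite}, placed in degrees $\leqslant 0$, gives $Q(-,T')$.
\end{proof}

The filtration in the next proof is the one from \cite[Dfn.~7.22]{HJ}.

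\begin{lem}
\label{lem:filtration}
Let $M$ be a subobject of a finite sum of representable functors in $\lMod{Q}$ or $\rMod{Q}$. Then $M$ has a finite filtration whose factors are direct summands of finite sums of stalks.
\end{lem}

\begin{proof}
By symmetry we treat $\lMod{Q}$. As $\Bbbk$ is hereditary, the values of $M$ are projective. Let $M_j \subseteq M$ be the subobject of elements annihilated by $\mathfrak{r}^j$, so that $0=M_0 \subseteq \cdots \subseteq M_N=M$. Choose finitely many morphisms $q \to p_s$ that generate the $\Bbbk$-module $\bigoplus_p \mathfrak{r}^j(q,p)$. They embed $M(q)/M_j(q)$ in the projective module $\bigoplus_s M(p_s)$. Hence the finite object $B=M_{j+1}/M_j$ has projective values. It is annihilated by $\mathfrak{r}$, so $B \cong \bigoplus_q S\langle q\rangle \otimes_\Bbbk B(q)$, which has the required form.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cohomology}]
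The first assertions of (a) and (b), in both versions, follow from Lemma~\ref{lem:stalk} and Theorems~\ref{thm:test} and \ref{thm:main}(c). We prove the converses.

(a): If all $\cH{1}(X)$ vanish, then $\Ext^1_Q(M,X^\natural)=0$ for every $M \in \lMod{Q}$ as in Lemma~\ref{lem:filtration}. Hence $\Ext^2_Q(-,X^\natural)$ vanishes on quotients of representable functors, and $X \in \E$ by \ref{facts}(b) and Theorem~\ref{thm:test}.

Suppose instead that all $\hH{1}(X)$ vanish, and let $T$ be a test complex. The cokernel $M$ of $Q(-,T^i) \to Q(-,T^{i+1})$ embeds in $Q(-,T^{i+2})$. So Lemma~\ref{lem:filtration} gives $\HH^i(X(T)) \cong \Tor_1^Q(M,X^\natural)=0$, and $X \in \E$ by Theorem~\ref{thm:test}.

(b): We argue as in \cite{HJ}. Write $\varphi=\pi\iota$ with $\iota$ monic and $\pi$ a weak equivalence. If $\cH{1}$ and $\cH{2}$ invert $\varphi$ for all $q$, then they invert $\iota$, and the long exact sequence gives $\cH{1}(\Cok\iota)=0$. By (a), $\iota$ is a weak equivalence, and hence so is $\varphi$. For homology, take instead $\iota$ to be a weak equivalence and $\pi$ epic. The long exact sequence then gives $\hH{1}(\Ker\pi)=0$, and (a) applies again.
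\end{proof}

\begin{thebibliography}{99}

\bibitem{AEGO} S.~T. Aldrich, E.~E. Enochs, J.~R. Garc\'{\i}a Rozas, and L.~Oyonarte, \emph{Covers and envelopes in Grothendieck categories: flat covers of complexes with applications}, J. Algebra \textbf{243} (2001), 615--630.

\bibitem{Buc} R.-O. Buchweitz, \emph{Maximal Cohen--Macaulay modules and Tate cohomology}, Math. Surveys Monogr., vol.~262, Amer. Math. Soc., 2021.

\bibitem{Chr} J.~D. Christensen, \emph{Ideals in triangulated categories: phantoms, ghosts and skeleta}, Adv. Math. \textbf{136} (1998), 284--339.

\bibitem{DSS} I.~Dell'Ambrogio, G.~Stevenson, and J.~\v{S}\v{t}ov\'{\i}\v{c}ek, \emph{Gorenstein homological algebra and universal coefficient theorems}, Math. Z. \textbf{287} (2017), 1109--1155.

\bibitem{ET} P.~C. Eklof and J.~Trlifaj, \emph{How to make Ext vanish}, Bull. London Math. Soc. \textbf{33} (2001), 41--51.

\bibitem{ElB} R.~El Bashir, \emph{Covers and directed colimits}, Algebr. Represent. Theory \textbf{9} (2006), 423--430.

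\bibitem{EEG} E.~E. Enochs, S.~Estrada, and J.~R. Garc\'{\i}a-Rozas, \emph{Gorenstein categories and Tate cohomology on projective schemes}, Math. Nachr. \textbf{281} (2008), 525--540.

\bibitem{EJ} E.~E. Enochs and O.~M.~G. Jenda, \emph{Relative homological algebra}, de Gruyter Exp. Math., vol.~30, de Gruyter, 2000.

\bibitem{Gil} J.~Gillespie, \emph{Hereditary abelian model categories}, Bull. London Math. Soc. \textbf{48} (2016), 895--922.

\bibitem{HJ} H.~Holm and P.~J{\o}rgensen, \emph{The $Q$-shaped derived category of a ring}, J. London Math. Soc. (2) \textbf{106} (2022), 3263--3316; arXiv:2101.06176.

\bibitem{HJ2} H.~Holm and P.~J{\o}rgensen, \emph{The $Q$-shaped derived category of a ring --- compact and perfect objects}, arXiv:2208.13282.

\bibitem{HJ3} H.~Holm and P.~J{\o}rgensen, \emph{Acyclic and totally acyclic objects in the $Q$-shaped derived category}, arXiv:2608.27660.

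\bibitem{Hov99} M.~Hovey, \emph{Model categories}, Math. Surveys Monogr., vol.~63, Amer. Math. Soc., 1999.

\bibitem{Hov02} M.~Hovey, \emph{Cotorsion pairs, model category structures, and representation theory}, Math. Z. \textbf{241} (2002), 553--592.

\bibitem{Jas} G.~Jasso, \emph{$Q$-shaped derived categories as derived categories of differential graded bimodules}, arXiv:2501.08255.

\bibitem{Kra} H.~Krause, \emph{A Brown representability theorem via coherent functors}, Topology \textbf{41} (2002), 853--861.

\bibitem{Pos} L.~Positselski, \emph{An explicit self-dual construction of complete cotorsion pairs in the relative context}, arXiv:2006.01778.

\bibitem{Sal} L.~Salce, \emph{Cotorsion theories for abelian groups}, Symposia Math. \textbf{23} (1979), 11--32.

\bibitem{SS} M.~Saor\'{\i}n and J.~\v{S}\v{t}ov\'{\i}\v{c}ek, \emph{On exact categories and applications to triangulated adjoints and model structures}, Adv. Math. \textbf{228} (2011), 968--1007.

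\bibitem{SV} A.~Slaftsos and J.~Vit\'oria, \emph{Relative $Q$-shaped homological algebra}, arXiv:2602.22986.

\bibitem{Ste} B.~Stenstr\"om, \emph{Rings of quotients}, Grundlehren Math. Wiss., vol.~217, Springer, 1975.

\bibitem{Sto} J.~\v{S}\v{t}ov\'{\i}\v{c}ek, \emph{Deconstructibility and the Hill lemma in Grothendieck categories}, Forum Math. \textbf{25} (2013), 193--219.

\end{thebibliography}

\end{document}
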